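\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{assump}{Standing assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\sts}{\mathsf{s}}
\newcommand{\stt}{\mathsf{t}}
\newcommand{\stu}{\mathsf{u}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}[1]{[\![#1]\!]}
\DeclareMathOperator{\res}{res}
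\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Sliding cups in the orientifold Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy identified the
symplectic blob algebra with a graded quotient of an orientifold quiver Hecke
algebra, and gave it a graded cellular basis. We give a short proof of their
theorem. One move on residue sequences replaces their tilings and ladder
tableaux, and the generic simple modules are read off from the XXZ spin chain.
We also make two small corrections to the conditions on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Adding one boundary to the Temperley--Lieb algebra produces the blob algebra of
Martin--Saleur \cite{MS94}. Adding a second produces an infinite-dimensional
algebra, whose finite-dimensional simple modules are those of its symplectic
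blob quotients $B_n(\kappa)$ \cite{MGP07,dGN09}. Plaza--Ryom-Hansen
\cite{PRH14} graded the one-boundary algebra by means of the Brundan--Kleshchev
isomorphism \cite{BK09}, and this grading underlies Libedinsky--Plaza's approach
to modular representation theory \cite{LP20}.

The two-boundary case was settled by Bowman, Daugherty, De Visscher, Muth and
Poulain d'Andecy \cite{BDDMP}, using the orientifold quiver Hecke algebras of
Varagnolo--Vasserot \cite{VV11}. We give a simpler proof of their main theorem.
The notation and the standing assumptions are set out in
Sections~\ref{sec:two} and~\ref{sec:klr}.

\begin{thmA}[\cite{BDDMP}]
The symplectic blob algebra $B_n(\kappa)$ is isomorphic to the quotient $R$ of
the graded algebra $\mathscr H_n(\alpha_1,\alpha_2,\vt)$ by the homogeneous
relations
\begin{equation}\label{eq:R}
y_1e(\res(\stt_{(0,\vt)}))=0,\qquad\qquad
e(\bi)=0\quad\text{for }\bi\notin\res(\Std_n).
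\end{equation}
The elements
\[
\psi_{\sts\stt}=\psi_\sts\, e(\res(\stt_\la))\,\psi_\stt^*
\qquad(\la\in\Lambda_n,\ \ \sts,\stt\in\Std_n(\la))
\]
form a graded cellular basis of $R$, and the category of finite-dimensional
graded $R$-modules is graded highest weight.
\end{thmA}

Our parameters differ from those printed in \cite{BDDMP} in two respects.
For odd $n$ we correct the formula expressing $\kappa$ in terms of $\vt$
(Remark~\ref{rmk:odd}). For even $n$ we exclude the single value
$\vt=q^2\alpha_1^{-1}$, at which $\kappa=0$ and the theorem is false
(Remark~\ref{rmk:even}). All other parameters allowed in \cite{BDDMP} are covered.

\smallskip\noindent{\bf The original proof. }
Most of the work in \cite{BDDMP} goes into showing that the $\psi_{\sts\stt}$
span. Tableaux are drawn as paths in lattices with reflecting hyperplanes, and
the regions between paths are tiled. One induction over tilings places the
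idempotents of ``ladder tableaux'' in the cell ideals, and a second straightens
non-standard products. Two further inductions compare residue sequences of
different shapes. The map to $B_n(\kappa)$ rests on Daugherty--Ram's
classification of calibrated modules \cite{DR25a,DR25b}, followed by a case
analysis of which of these factor through $B_n(\kappa)$.

\smallskip\noindent{\bf Cups in residue sequences. }
Call two adjacent residues $(i_j,i_{j+1})$ a \emph{cup} if $i_{j+1}\neq q^2i_j$.
Our main observation, Lemma~\ref{lem:slide}, is that a cup slides along a residue
sequence $\bi$ without changing the ideal $Re(\bi)R$. So $R$ is filtered by the
number of cups, just as the Temperley--Lieb algebra is, and to put an element in
a lower cell ideal one only has to point to an extra cup. No hyperplanes,
tilings or ladder tableaux are needed. Straightening is reduced to reading off
the descents of a signed permutation.

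On the Hecke side, the two elements $I_0$ and $I_1$ that define $B_n(\kappa)$
have rank one on the spin chain. A single trace then replaces both the
classification and the case analysis. We obtain a common quotient of $R$ and
$B_n(\kappa)$, and comparing dimensions finishes the proof.

\smallskip\noindent{\bf What we take from earlier work. }
The tableaux, the basis, and the plan of combining generic modules with a
spanning set are those of \cite{BDDMP}, but we use no result of that paper.
Apart from standard facts on Coxeter groups, Hecke algebras and cellular
algebras, we quote two things, on which the original proof also depends: the
dimension of $B_n(\kappa)$ (Theorem~\ref{thm:dim}) and the
Brundan--Kleshchev--Rouquier map in type $C$ (Theorem~\ref{thm:bkr}).
The spin chain is that of \cite{dGN09}; Stokman--Vlaar \cite{SV15} identified it
with a principal series module. The low-rank calculations in
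Lemma~\ref{lem:local} and Proposition~\ref{prop:rels}(d) are variants of
calculations in \cite[Section~5]{BDDMP}, of a kind familiar from
\cite{KL09,LP20}. Our use of Garnir relations is modelled on \cite{KMR12}.

\smallskip\noindent{\bf Structure of the paper. }
Section~\ref{sec:two} fixes notation. Section~\ref{sec:cal} constructs the
generic simple modules, and Section~\ref{sec:klr} specialises them to obtain the
common quotient. Section~\ref{sec:cell} introduces cups, proves that the
$\psi_{\sts\stt}$ span, and deduces Theorem~A.

\section{Two-boundary algebras and their tableaux}\label{sec:two}

Let $n\geq1$, let $\Bbbk$ be a field of characteristic other than $2$, and let
$q,q_0,q_n,\vt\in\Bbbk^\times$. Put $q_j=q$ for $0<j<n$, write
$\bb{x}=x+x^{-1}$, and set
\[
\xi=q^2,\qquad \alpha_1=q_0q_n,\qquad \alpha_2=-q_0q_n^{-1},\qquad
A=\{\alpha_1^{\pm1},\alpha_2^{\pm1}\},
\]
\begin{equation}\label{eq:kappa}
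\kappa=\begin{cases}
\bb{\vt/q}-\bb{\alpha_1/q}&\text{if $n$ is even,}\\
\bb{\vt}-\bb{\alpha_2}&\text{if $n$ is odd.}
\end{cases}
\end{equation}

\begin{assump}
We have $\xi^2\neq1$. The twelve elements
$\alpha_i^{\pm1},\,\xi\alpha_i^{\pm1},\,\xi^{-1}\alpha_i^{\pm1}$ are distinct
and differ from $\pm1$, and $\vt\notin A\cup\{\pm1,\pm q,\pm q^2\}$.
Finally, $\vt\neq\xi/\alpha_1$ if $n$ is even.
\end{assump}

Given the other conditions, which are those of \cite{BDDMP}, the last says
exactly that $\kappa\neq0$. We will often use the consequences
\begin{equation}\label{eq:beta}
\beta^2\notin\{1,\xi,\xi^2\}\ \text{ for }\beta\in A\cup\{\vt\},
\qquad\qquad \xi/\beta\notin A\ \text{ for }\beta\in A.
\end{equation}

Let $W=\langle s_0,\dots,s_{n-1}\rangle$ be the group of signed permutations of
$\{\pm1,\dots,\pm n\}$. It acts on $n$-tuples of units: $s_0$ inverts the first
entry, and $s_j$ exchanges the entries $j$ and $j+1$ for $j\geq1$.

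\subsection{Shapes and tableaux}
We recall the combinatorics of \cite{BDDMP}. The set $\Lambda_n$ of {\sf shapes}
consists of $(0,\vt)$ and the pairs $(k,\beta)$ with $1\leq k\leq n$,
$k\equiv n\pmod 2$ and $\beta\in A$, other than
\[
(1,\alpha_1^{-1}),\qquad(1,\alpha_2),\qquad(1,\alpha_2^{-1}),\qquad(2,\alpha_1^{-1}).
\]
We write $(k,\beta)<(k',\beta')$ if $k<k'$. Given $\la=(k,\beta)\in\Lambda_n$,
put $m=\lfloor (n-k)/2\rfloor$ and $\gamma_r=\xi^{r-m-1}\beta$ for
$r\in\mathbb Z$. We picture $\la$ as a row of $n$ boxes in which box $r$ has
{\sf content} $\gamma_r$.

A {\sf tableau} of shape $\la$ is a filling of the boxes which uses exactly one
of $j$ and $-j$ for each $1\leq j\leq n$. The group $W$ acts simply transitively
on these tableaux through their entries. A tableau is {\sf increasing} if its
entries increase from left to right; it is then determined by its signs. It is
{\sf standard} if it is increasing and, when $k>0$, the entry of box $m+1$ is
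positive (equivalently, at most $m$ entries are negative). Let $\Std_n(\la)$ be
the set of standard tableaux of shape $\la$, and put
\[
\Std_n=\bigsqcup_{\la\in\Lambda_n}\Std_n(\la),\qquad
D=\sum_{\la\in\Lambda_n}|\Std_n(\la)|^2
=4^n+\sum_{(k,\beta)\in\Lambda_n,\,k>0}\Bigg(\sum_{r=0}^{(n-k)/2}\binom nr\Bigg)^2 .
\]

The {\sf residue sequence} $\res(\sts)$ of a tableau has $j$th entry
$\res_j(\sts)=\gamma_r^{\pm1}$ if $\pm j$ lies in box $r$. Thus
$\res(w\sts)=w\res(\sts)$. If $\sts$ is increasing with $r$ negative entries,
then the residues of its positive entries and of its negative entries, each read
in order of increasing modulus, are respectively
\begin{equation}\label{eq:shuffle}
x,\ \xi x,\ \xi^2x,\ \dots\qquad\text{and}\qquad
\xi/x,\ \xi^2/x,\ \xi^3/x,\ \dots,\qquad\text{where }x=\gamma_{r+1}.
\end{equation}
Let $\stt_\la$ be the standard tableau whose negative entries are
$-2,-4,\dots,-2m$. Its residue sequence is
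\begin{equation}\label{eq:ila}
\bi_\la=(\underbrace{\beta,\ \xi/\beta,\ \xi\beta,\ \xi^2/\beta,\ \dots,\
\xi^{m-1}\beta,\ \xi^m/\beta}_{2m},\
\underbrace{\xi^m\beta,\ \xi^{m+1}\beta,\ \dots,\ \xi^{n-m-1}\beta}_{n-2m}).
\end{equation}

\begin{lem}\label{lem:unique}
The only $\sts\in\Std_n$ with $\res(\sts)=\bi_{(0,\vt)}$ is $\stt_{(0,\vt)}$.
\end{lem}

\begin{proof}
By \eqref{eq:beta}, no entry of $\bi_{(0,\vt)}$ is $\xi$ times its predecessor.
So the signs of $1,\dots,n$ in $\sts$ alternate, by \eqref{eq:shuffle}, and at
least $\lfloor n/2\rfloor$ entries are negative. The shape is therefore
$(0,\vt)$ or $(1,\alpha_1)$. If $\sts\neq\stt_{(0,\vt)}$ then $\res_1(\sts)$ is
$\xi/\vt$ for $n$ even, and $\vt^{-1}$ or $\alpha_1$ for $n$ odd. None of these
equals $\vt$.
\end{proof}

\subsection{The Hecke algebra and its symplectic blob quotient}
The {\sf two-boundary Hecke algebra} $H_n$ has generators $T_0,\dots,T_n$,
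subject to $(T_j-q_j)(T_j+q_j^{-1})=0$ and the braid relations of affine type
$C_n$ (there are none if $n=1$). Put
\[
U_j=T_j-q_j,\qquad
X_1=T_1^{-1}\cdots T_{n-1}^{-1}T_nT_{n-1}\cdots T_1T_0,\qquad
X_{j+1}=T_jX_jT_j .
\]
We recall the Bernstein presentation \cite{Lus89,DR25a}. The $X_j$ generate a
Laurent polynomial ring $\Bbbk[X^{\pm1}]$, we have
$H_n=\bigoplus_{w\in W}\Bbbk[X^{\pm1}]T_w$, and
\begin{equation}\label{eq:bern}
U_jf-(s_jf)U_j=c_j\cdot(s_jf-f)\qquad(0\leq j<n,\ f\in\Bbbk[X^{\pm1}]),
\end{equation}
where
\begin{equation}\label{eq:c}
c_0=\frac{(X_1-\alpha_1)(X_1-\alpha_2)}{q_0(X_1^2-1)},\qquad\qquad
c_j=\frac{X_{j+1}-\xi X_j}{q(X_{j+1}-X_j)}\quad(0<j<n).
\end{equation}
A vector $v$ in an $H_n$-module has {\sf weight} $\bi$ if $X_jv=i_jv$ for all
$j$. If moreover $s_j\bi\neq\bi$, we put $\tau_jv=(U_j+c_j(\bi))v$. It follows
from \eqref{eq:bern} and $c_j+s_jc_j=\bb{q_j}$ that
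\begin{equation}\label{eq:tau}
\tau_jv\ \text{ has weight }s_j\bi,\qquad\qquad
\tau_j^2v=c_j(\bi)\,c_j(s_j\bi)\,v .
\end{equation}

\begin{defn}
The {\sf symplectic blob algebra} $B_n(\kappa)$ has generators $U_0,\dots,U_n$
and relations
\begin{gather}
\begin{gathered}
U_j^2=-\bb{q_j}U_j,\qquad U_iU_j=U_jU_i\quad(|i-j|>1),\\
U_iU_jU_i=\epsilon_jU_i\quad(0<i<n,\ |i-j|=1),
\end{gathered}\label{eq:TL}\\
I_0I_1I_0=\kappa I_0,\qquad I_1I_0I_1=\kappa I_1.\label{eq:blob}
\end{gather}
Here $\epsilon_0=\bb{q_0/q}$, $\epsilon_n=\bb{q_n/q}$ and $\epsilon_j=1$
otherwise, while $I_0=\prod_{j\text{ even}}U_j$ and $I_1=\prod_{j\text{ odd}}U_j$.
\end{defn}

The relations \eqref{eq:TL} imply those of $H_n$ for $T_j=U_j+q_j$, so
$B_n(\kappa)$ is a quotient of $H_n$.

\begin{thm}[{\cite[Section~8]{MGP07}, \cite[Theorem~3.4]{GMP12}}]\label{thm:dim}
If $\bb{q},\bb{q_0},\bb{q_n},\epsilon_0,\epsilon_n$ and $\kappa$ are non-zero,
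then $\dim B_n(\kappa)=D$.
\end{thm}

The second reference identifies $B_n(\kappa)$ with a diagram algebra, and the
first counts the diagrams. The count is recorded in binomial form in
\cite[Proposition~2.3]{Ree11}, whose labels $0$, $-k$, $k-2$ and $\pm(k-1)$ give
the terms of $D$ indexed by $(0,\vt)$, $(k,\alpha_1)$, $(k,\alpha_1^{-1})$ and
$(k,\alpha_2^{\pm1})$. The hypothesis follows from the standing assumptions,
since neither $-q_0^2=\alpha_1\alpha_2$ nor $-q_n^2=\alpha_1/\alpha_2$ lies in
$\{1,\xi\}$.

\section{Calibrated modules from the spin chain}\label{sec:cal}

In this section only, $q,q_0,q_n,\vt$ are indeterminates and we work over
$K=\Bbbk(q,q_0,q_n,\vt)$.

\subsection{The spin chain}
Let $v_+,v_-$ be a basis of $K^2$, with dual basis $v_+^*,v_-^*$. For
$z\in K^\times$ put
\begin{align*}
l&=v_--q_0v_+, & u&=v_+\otimes v_--q\,v_-\otimes v_+, & r&=zv_+-q_nv_-,\\
l^*&=v_+^*-q_0^{-1}v_-^*, & u^*&=v_-^*\otimes v_+^*-q^{-1}v_+^*\otimes v_-^*,
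& r^*&=v_-^*-(zq_n)^{-1}v_+^* .
\end{align*}
On $V(z)=(K^2)^{\otimes n}$, let $U_0$ act by $ll^*$ in the first factor, $U_n$
by $rr^*$ in the last, and $U_j$ by $uu^*$ in the factors $j$ and $j+1$ for
$0<j<n$.

\begin{lem}\label{lem:spin}
These operators satisfy \eqref{eq:TL}. They satisfy \eqref{eq:blob} with
$\kappa$ replaced by
\[
\kappa(z)=\bb{z}-\bb{\alpha_1/q}\quad(n\text{ even}),\qquad\qquad
\kappa(z)=\bb{z}-\bb{\alpha_2}\quad(n\text{ odd}).
\]
Moreover, $X_j$ acts on $v_+^{\otimes n}$ by the scalar $zq^{2j-1-n}$.
\end{lem}

\begin{proof}
The relations \eqref{eq:TL} follow from the identities
\begin{gather*}
l^*l=-\bb{q_0},\qquad u^*u=-\bb q,\qquad r^*r=-\bb{q_n},\qquad
u^*(ll^*\otimes1)u=\epsilon_0,\qquad u^*(1\otimes rr^*)u=\epsilon_n,\\
(u^*\otimes1)(1\otimes u)=1=(1\otimes u^*)(u\otimes1).
\end{gather*}
Both $I_0$ and $I_1$ have rank one, so \eqref{eq:blob} holds with the scalar
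$\operatorname{tr}(I_0I_1)$. By the last displayed line, this trace is
\begin{align*}
u^*(l\otimes r)\cdot(l^*\otimes r^*)(u)&=(z-\alpha_1/q)(1-q/(\alpha_1z))
&&\text{if $n$ is even,}\\
l^*(r)\cdot r^*(l)&=(z-1/\alpha_2)(1-\alpha_2/z)&&\text{if $n$ is odd,}
\end{align*}
which equals $\kappa(z)$. Finally, in the relevant tensor factors,
\begin{equation}\label{eq:T}
T_0v_+=v_-,\quad T_j(v_-\otimes v_+)=v_+\otimes v_-,\quad
T_j(v_+\otimes v_+)=q\,v_+\otimes v_+,\quad T_nv_-=zv_+
\end{equation}
for $0<j<n$. The last assertion follows from the definition of $X_j$.
\end{proof}

\subsection{The generic simple modules}

\begin{prop}\label{prop:cal}
Over $K$, the algebra $B_n(\kappa)$ has pairwise non-isomorphic, absolutely
simple modules $N(\la)$, for $\la\in\Lambda_n$, such that $N(\la)$ has a basis
$\{f_\sts\mid\sts\in\Std_n(\la)\}$ with $f_\sts$ of weight $\res(\sts)$.
\end{prop}

\begin{proof}
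Let $\la=(k,\beta)$ and $z=\beta q^{n-2m-1}$, so that $v_+^{\otimes n}\in V(z)$
has weight $(\gamma_1,\dots,\gamma_n)$. The $2n$ elements $\gamma_j^{\pm1}$ are
distinct, so distinct tableaux of shape $\la$ have distinct residue sequences.

\smallskip\noindent{\bf Step 1: a weight basis of $V(z)$. }
For an increasing tableau $\sts$, let $v_\sts$ be the tensor whose $j$th factor
is $v_\pm$ if $\pm j$ occurs in $\sts$. Define the height of $\sts$ and of
$v_\sts$ to be the sum of the moduli of the negative entries. Each of
$T_0,\dots,T_{n-1}$ raises height by at most one. If $s_j\sts$ is increasing and
higher than $\sts$, then $T_jv_\sts=v_{s_j\sts}$ by \eqref{eq:T}, and every
increasing tableau of positive height arises as such an $s_j\sts$. So, applying
the $\tau_j$ to $v_+^{\otimes n}$, we obtain for each increasing $\sts$ a vector
\[
f_\sts=v_\sts+(\text{terms of lower height})
\]
of weight $\res(\sts)$. These vectors form a basis, and so the weight spaces are
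lines. Hence $\tau_jf_\sts=0$ if $s_j\sts$ is not increasing. Otherwise
$\tau_jf_\sts$ is a multiple of $f_{s_j\sts}$, and equals $f_{s_j\sts}$ if
$s_j\sts$ is higher than $\sts$.

\smallskip\noindent{\bf Step 2: a simple quotient. }
Suppose that $\sts$ is standard and that $s_j\sts$ is increasing. By
\eqref{eq:c} and \eqref{eq:tau}, we have $\tau_j^2f_\sts=0$ if and only if $j=0$
and $\res_1(\sts)\in A$. This says that $j=0$, $k>0$ and $1$ lies in box $m+1$,
which is exactly the condition for $s_j\sts$ to be non-standard. In that case
$\tau_0f_{s_0\sts}=\tau_0^2f_\sts=0$. So the basis vectors indexed by
non-standard tableaux span an $H_n$-submodule. Let $N(\la)$ be the quotient.

Over any extension of $K$, a non-zero submodule of $N(\la)$ contains some
$f_\sts$. It then contains $f_{s_j\sts}$ whenever $s_j\sts$ is standard, because
$\tau_j^2f_\sts\neq0$. Every standard tableau is joined in this way to the one
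of height zero, so $N(\la)$ is absolutely simple. Its weights determine the set
$\{\gamma_j^{\pm1}\mid 1\leq j\leq n\}$, and hence $\{z,z^{-1}\}$. This pair
determines $\la\in\Lambda_n$, since $z=\beta q^{k-1}$ for $k>0$, and $k=1$
forces $\beta=\alpha_1$.

\smallskip\noindent{\bf Step 3: the relations \eqref{eq:blob}. }
If $k=0$ then $\kappa(z)=\kappa$ and we are done. Let $k>0$. Then
$\kappa(z)\neq0$, because $(2,\alpha_1^{-1})$ and $(1,\alpha_2^{\pm1})$ are not
shapes. By Lemma~\ref{lem:spin}, if one of $I_0,I_1$ annihilates $N(\la)$ then
so does the other, and \eqref{eq:blob} holds.

Let $\sts$ be standard. If $j$ and $j+1$ are both positive in $\sts$, then
$U_jf_\sts=\tau_jf_\sts=0$. If $n$ is even, fewer than $n/2$ entries are
negative, so this happens for some odd $j$ and $I_1f_\sts=0$. If $n$ is odd,
either it happens for some even $j>0$, or $\la=(1,\alpha_1)$ and $1$ lies in box
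$m+1$. In the latter case $U_0f_\sts=\tau_0f_\sts=0$ in $N(\la)$. Either way
$I_0f_\sts=0$.
\end{proof}

\begin{rmk}\label{rmk:odd}
For odd $n$, the formula for $\kappa$ in \cite[Section~3.2]{BDDMP} has $\alpha_1$
where \eqref{eq:kappa} has $\alpha_2$. The generators there are normalised as
ours are, and Lemma~\ref{lem:spin} shows that \eqref{eq:kappa} is the value taken
on the module with weights $\res(\Std_n(0,\vt))$.
\end{rmk}

\section{The orientifold quiver Hecke algebra and a common quotient}\label{sec:klr}

\subsection{Generators and relations}
Let $I=\{\xi^r\beta^{\pm1}\mid r\in\mathbb Z,\ \beta\in A\cup\{\vt\}\}$. We say
that $\bi\in I^n$ {\sf rises} at $j$ if $j>0$ and $i_{j+1}=\xi i_j$, or if $j=0$
and $i_1\in\{\alpha_1,\alpha_2\}$. Let $W$ act on $\Bbbk[y_1,\dots,y_n]$ by
signed permutations, and put $\rho_0=y_1$ and $\rho_j=y_{j+1}-y_j$ for $0<j<n$.

\begin{defn}[\cite{VV11,PdW20,AP23}]
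The algebra $\mathscr H_n=\mathscr H_n(\alpha_1,\alpha_2,\vt)$ is a direct sum
over the $W$-orbits $\Omega\subseteq I^n$. The summand for $\Omega$ is generated
by the commutative algebra $\bigoplus_{\bi\in\Omega}\Bbbk[y_1,\dots,y_n]e(\bi)$,
in which the $e(\bi)$ are orthogonal idempotents with sum $1$, and by
$\psi_0,\dots,\psi_{n-1}$. The relations are
$\psi_je(\bi)=e(s_j\bi)\psi_j$, $\psi_j\psi_{j'}=\psi_{j'}\psi_j$ for
$|j-j'|>1$, and
\begin{align}
(\psi_jf-(s_jf)\psi_j)e(\bi)&=\delta_{\bi,s_j\bi}\,\frac{f-s_jf}{\rho_j}\,e(\bi)
\qquad(f\in\Bbbk[y_1,\dots,y_n]),\label{eq:dot}\\
\psi_j^2e(\bi)&=\begin{cases}
0&\text{if }s_j\bi=\bi,\\
\rho_je(\bi)&\text{if $\bi$ rises at $j$,}\\
-\rho_je(\bi)&\text{if $s_j\bi$ rises at $j$,}\\
e(\bi)&\text{otherwise,}
\end{cases}\label{eq:quad}\\
(\psi_j\psi_{j+1}\psi_j-\psi_{j+1}\psi_j\psi_{j+1})e(\bi)&=\begin{cases}
\pm e(\bi)&\text{if }i_j=i_{j+2}=\xi^{\mp1}i_{j+1},\\
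0&\text{otherwise,}
\end{cases}\qquad(j>0)\label{eq:braidA}\\
(\psi_0\psi_1\psi_0\psi_1-\psi_1\psi_0\psi_1\psi_0)e(\bi)&=\begin{cases}
\pm2\psi_0e(\bi)&\text{if }\xi^{\pm1}i_1=i_2\in\{1,-1\},\\
\mp\psi_1e(\bi)&\text{if }i_1i_2=1,\ i_1^{\pm1}\in\{\alpha_1,\alpha_2\},\\
0&\text{otherwise.}
\end{cases}\label{eq:braidB}
\end{align}
It is graded by $\deg e(\bi)=0$, $\deg y_j=2$, and $\deg\psi_je(\bi)=-2,1,1,0$ in
the four cases of \eqref{eq:quad}. It has an anti-involution $*$ fixing the
generators. The {\sf orientifold Temperley--Lieb algebra} $R$ is the quotient of
$\mathscr H_n$ by \eqref{eq:R}. It is unital, and inherits the grading and $*$.
\end{defn}

The next result is one direction of the Brundan--Kleshchev--Rouquier isomorphism
in type $C$ \cite{VV11,PdW20,AP23}. These sources differ in their hypotheses on
the field and the parameters, so we recall the argument, which goes back to
\cite{Lus89,Rou08}.

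\begin{thm}\label{thm:bkr}
Let $C$ be a finite-dimensional quotient of $H_n$ in which all eigenvalues of the
$X_j$ lie in $I$. There is a surjective homomorphism $\mathscr H_n\to C$ taking
$e(\bi)$ to the projection onto the generalised weight space of weight $\bi$, and
$y_je(\bi)$ to $(X_j/i_j-i_j/X_j)e(\bi)$.
\end{thm}

\begin{proof}
Fix an orbit $\Omega$, and complete $H_n$ at the corresponding maximal ideal of
the central subalgebra $\Bbbk[X^{\pm1}]^W$. As $2\neq0$ in $\Bbbk$, the result is
$\widehat H=\bigoplus_wPT_w$, where
$P=\bigoplus_{\bi\in\Omega}\Bbbk[[y_1,\dots,y_n]]e(\bi)$ with the $y_j$ as in
the statement; $W$ acts on these by signed permutations. By \eqref{eq:bern},
$U_j\mapsto c_j(s_j-1)$ defines a map
$\widehat H\to\operatorname{Frac}(P)\rtimes W$, which is injective by
triangularity. In the target, put
\[
\psi_je(\bi)=\begin{cases}
\rho_j^{-1}(1-s_j)e(\bi)&\text{if }s_j\bi=\bi,\\
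\rho_js_je(\bi)&\text{if $s_j\bi$ rises at $j$,}\\
s_je(\bi)&\text{otherwise.}
\end{cases}
\]
These are the operators of the polynomial representation of $\mathscr H_n$
\cite{PdR21,AP23}. They satisfy its defining relations, by calculations in rank
at most two which have integer coefficients and so hold over any field. In the
three cases, \eqref{eq:c} shows that $c_je(s_j\bi)$ is a unit of $Pe(s_j\bi)$
times $\rho_j^{-1}$, $\rho_j$ and $1$ respectively. Hence
$U_je(\bi)\in P^\times\psi_je(\bi)+P$, so $P$ and the $\psi_j$ generate exactly
$\widehat H$. Finally, $C$ is a finite product of quotients of such algebras
$\widehat H$, and the $y_j$ are nilpotent in $C$.
\end{proof}

\subsection{Specialisation}

\begin{prop}\label{prop:common}
The algebras $R$ and $B_n(\kappa)$ have a common quotient $C$ with $\dim C\geq D$.
\end{prop}

\begin{proof}
Let $\cO\subset K$ be the ring of Laurent polynomials in the four indeterminates
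of Section~\ref{sec:cal}, and let $\cO\to\Bbbk$ be evaluation at our parameters.
We write $\widetilde\res_j(\sts)\in\cO^\times$ for the generic residues. Let
$C_\cO$ be the $\cO$-subalgebra of $E=\prod_\la\End_K(N(\la))$ generated by
$U_0,\dots,U_n$. By Proposition~\ref{prop:cal} and the density theorem, $C_\cO$
spans $E$ over $K$, and so has rank $D$. It is a finitely generated $\cO$-module,
by the Bernstein presentation and the identities
\begin{equation}\label{eq:minpoly}
\textstyle\prod_{\sts\in\Std_n}(X_j-\widetilde\res_j(\sts))=0\qquad(1\leq j\leq n).
\end{equation}
So $C=\Bbbk\otimes_\cO C_\cO$ has finite dimension at least $D$, by Nakayama's
lemma. It is a quotient of $B_n(\kappa)$ by construction, and a quotient of
$\mathscr H_n$ by \eqref{eq:minpoly} and Theorem~\ref{thm:bkr}.

It remains to check \eqref{eq:R} in $C$. Fix $\bi\in I^n$. For each
$\sts\in\Std_n$ with $\res(\sts)\neq\bi$, choose a position $j(\sts)$ at which
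these two sequences differ, and put
\[
F=\prod_{\res(\sts)\neq\bi}\big(X_{j(\sts)}-\widetilde\res_{j(\sts)}(\sts)\big)\in C_\cO .
\]
Then $F$ kills every $f_\sts$ with $\res(\sts)\neq\bi$, while its image in $C$
acts invertibly on $e(\bi)C$. If $\bi\notin\res(\Std_n)$ then $F=0$, and so
$e(\bi)=0$ in $C$. If $\bi=\bi_{(0,\vt)}$ then
$(X_1-\widetilde\res_1(\stt_{(0,\vt)}))F=0$ by Lemma~\ref{lem:unique}. So
$(X_1-\vt)e(\bi)=0$ in $C$, and hence $y_1e(\bi)=0$.
\end{proof}

\section{Cups and the graded cellular basis}\label{sec:cell}

We now work in $R$. Put $e_\la=e(\bi_\la)$. Let $R^{\leq d}$ and $R^{<d}$ be the
two-sided ideals generated by the $e_{(k,\beta)}$ with $k\leq d$ and with $k<d$
respectively; thus $R^{<0}=0$.

\subsection{Walks and cups}
A {\sf state} is an unordered pair $\{a,b\}$ of elements of $I$, possibly equal.
From this state one may {\sf read} the letter $a$ and pass to $\{\xi a,b\}$, or
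read $b$ and pass to $\{a,\xi b\}$. A {\sf walk} is an initial state of the form
$\{x,\xi/x\}$ together with a word that can be read from it. A non-empty walk is
determined by its word, since the first letter determines the initial state.

By \eqref{eq:shuffle} and \eqref{eq:R}, we have $e(\bi)=0$ unless $\bi$ is a
walk. As $\xi^2\neq1$, the following hold.
\begin{itemize}
\item[(W1)] No walk contains $(\xi a,a,a)$ or $(\xi a,\xi a,a)$ in consecutive
positions. Indeed, among any three consecutive letters of a walk, one is $\xi$
times an earlier one.
\item[(W2)] A walk begins with $(\xi a,a)$ only if $a^2=1$. Indeed, the state
after the first letter is $\{\xi^2a,a^{-1}\}$.
\end{itemize}
For words $\bi,\bj$ of the same length $d\leq n$, write $\bi\sim\bj$ if
$Re(\bu\,\bi\,\bv)R=Re(\bu\,\bj\,\bv)R$ for all words $\bu,\bv$ of total length
$n-d$.

\begin{lem}\label{lem:local}
Let $a,b,x\in I$.
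\begin{enumerate}
\item[(a)] If $b\neq\xi^{\pm1}a$ then $(a,b)\sim(b,a)$. If $x\notin A$ then
$Re(x,\bv)R=Re(x^{-1},\bv)R$ for all $\bv\in I^{n-1}$.
\item[(b)] We have $(a,a,\xi a)\sim(a,\xi a,a)$ and
$(a,\xi a,\xi a)\sim(\xi a,a,\xi a)$.
\item[(c)] If $x=\pm1$ then $e(x,\xi x,\bv)\in Re(\xi x,x,\bv)R$ for all
$\bv\in I^{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two words are $\bi$ and $s_j\bi$ for some $j$. Either they are equal, or
$e(\bi)=\psi_je(s_j\bi)\psi_j$ by \eqref{eq:quad}, and likewise with the words
exchanged.

(b) We suppress $\bu$ and $\bv$, and number the three positions $1,2,3$. By
\eqref{eq:braidA} and (W1),
\[
e(a,\xi a,a)=-\psi_2\psi_1\,e(a,a,\xi a)\,\psi_2 .
\]
Conversely, put $e=e(a,a,\xi a)$ and work modulo $Re(a,\xi a,a)R$. Then
$(y_3-y_2)e=\psi_2^2e=0$, so
\[
e=(\psi_1y_2-y_1\psi_1)e=(y_3-y_1)\psi_1e .
\]
Now $\psi_1$ commutes with $e$ and $\psi_1^2e=0$. Multiplying on the right by
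$\psi_1$ gives $\psi_1e=0$, and hence $e=0$. The second equivalence is proved in
the same way, with the three positions read in reverse order.

(c) Put $e=e(x,\xi x,\bv)$ and work modulo $Re(\xi x,x,\bv)R$. Then
$(y_2-y_1)e=\psi_1^2e=0$, so $2e=(\psi_0y_1+y_1\psi_0)e=(y_1+y_2)\psi_0e$.
Multiplying on the right by $\psi_0$ gives $\psi_0e=0$, and hence $e=0$.
\end{proof}

\begin{defn}
A {\sf cup} is a pair of adjacent letters $(i_j,i_{j+1})$ with $i_{j+1}\neq\xi i_j$.
\end{defn}

A cup read from $\{a,b\}$ is $(a,b)$ or $(b,a)$, and it leads to
$\{\xi a,\xi b\}$. At least one of these two words is a cup, as $\xi^2\neq1$. If
both are, they are equivalent by Lemma~\ref{lem:local}(a). So to each walk $\bp$
of length $n-2h$, with $h\geq0$, we may attach the ideal
\[
J(\bp)=R\,e(\bp\,\omega_1\cdots\omega_h)\,R,
\]
where $\omega_1,\dots,\omega_h$ are any cups that continue the walk. To
{\sf delete} a cup from a walk, remove its two letters and divide all later
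letters by $\xi$. The result is a walk with the same initial state.

\begin{lem}[Cups slide]\label{lem:slide}
Deleting a cup from $\bp$ does not change $J(\bp)$.
\end{lem}

\begin{proof}
Suppose that the cup is read from $\{a,b\}$ and is followed by a letter of $\bp$,
say $\xi a$. Up to equivalence, these three letters form the left-hand side of
one of
\begin{align*}
(\underline{a,\,b},\,\xi a)&=(a,\,\underline{b,\,\xi a})&&\text{if }b\neq a,\xi a,\\
(\underline{a,\,a},\,\xi a)&\sim(a,\,\underline{\xi a,\,a})&&\text{if }b=a,\\
(\underline{\xi a,\,a},\,\xi a)&\sim(a,\,\underline{\xi a,\,\xi a})&&\text{if }b=\xi a,
\end{align*}
where the equivalences are those of Lemma~\ref{lem:local}(b). Each right-hand
side is the letter $a$ followed by a cup read from $\{\xi a,b\}$. So the cup moves
one step to the right, and the letter it passes is divided by $\xi$. Repeat this
until the cup reaches the end of $\bp$.
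\end{proof}

\subsection{The idempotent ideals}
The walks without cups are the {\sf segments} $[x]_d=(x,\xi x,\dots,\xi^{d-1}x)$,
read from $\{x,\xi/x\}$. The first $2m$ letters of \eqref{eq:ila} form $m$ cups,
because $\beta^2\neq1$. Deleting them gives
\begin{equation}\label{eq:seg}
Re_\la R=J([\beta]_{n-2m})\qquad\text{for }\la=(k,\beta)\in\Lambda_n .
\end{equation}

\begin{prop}\label{prop:ideals}
Let $\bp$ be a walk of length $d=n-2h$. Then $J(\bp)\subseteq R^{\leq d}$. In
particular $R=R^{\leq n}$. If $n$ is odd then $J([\alpha_1^{-1}]_1)=0$.
\end{prop}

\begin{proof}
We use induction on $d$. If $\bp$ has a cup we delete it, so we may assume that
$\bp=[x]_d$. If $(d,x)\in\Lambda_n$ then \eqref{eq:seg} applies.

Suppose that $d\geq2$ and $x\notin A$. Replace the first two letters of $\bp$ by
$(x^{-1},\xi x)$ if $x\neq\pm1$, and by $(\xi x,x)$ if $x=\pm1$. This gives a walk
$\bp'$ with the same final state, and $J(\bp)\subseteq J(\bp')$ by
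Lemma~\ref{lem:local}(a) or (c). As $\bp'$ begins with a cup, we are done by
induction.

There remain the cases in which $(d,x)\notin\Lambda_n$ and either $d\leq1$ or
$(d,x)=(2,\alpha_1^{-1})$. Suppose that $J(\bp)\neq0$. Then
$\bp\,\omega_1\cdots\omega_h=\res(\sts)$ for some standard $\sts$, of shape
$(k,\beta)$ say. By \eqref{eq:shuffle}, each cup comes from one positive and one
negative entry. So the entries of modulus at most $d$ fill the boxes
$h+1,\dots,h+d$. If $k>0$, counting negative entries gives $k\leq d$, and so
$k=d$ by parity. There are then no further negative entries, so $x=\beta$ and
$(d,x)\in\Lambda_n$, a contradiction. Hence $\sts$ has shape $(0,\vt)$.
\begin{itemize}
\item If $d=0$ then $\bp=[\vt]_0$ by \eqref{eq:shuffle}, so $J(\bp)=Re_{(0,\vt)}R$.
\item If $d=1$ then $x=\vt^{\pm1}$, so $J(\bp)=Re_{(0,\vt)}R$ by
Lemma~\ref{lem:local}(a). In particular $x\neq\alpha_1^{-1}$, which proves the
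last assertion.
\item If $d=2$ then the two middle boxes have contents $\vt/\xi$ and $\vt$. So
$\res_2(\sts)=\xi/\alpha_1$ equals $\xi/\vt$ or $\vt$. The standing assumptions
exclude both possibilities.\qedhere
\end{itemize}
\end{proof}

\subsection{Straightening and the proof of Theorem A}

\begin{prop}\label{prop:rels}
Let $\la=(k,\beta)\in\Lambda_n$. The following elements lie in $R^{<k}$:
\begin{enumerate}
\item[(a)] $\psi_je_\la$ for $2m<j<n$, and $\psi_0e_\la$ if $k>0$;
\item[(b)] $\psi_{j+1}\psi_je_\la$ and $\psi_j\psi_{j+1}e_\la$, for $0<j<2m$
with $j+2\leq n$;
\item[(c)] $\psi_1\psi_0e_\la$ and $\psi_1\psi_0\psi_1e_\la$, if $m>0$;
\item[(d)] $y_je_\la$ for $1\leq j\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $k=n-2m>0$. It suffices to show that $e(s_j\bi_\la)\in R^{<k}$, and we
may assume that $s_j\bi_\la$ is a walk. If $j>2m$, delete the cups in positions
$(1,2),\dots,(2m-1,2m)$. What remains has length $k$ and contains the cup formed
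by the two exchanged letters. If $j=0$, delete the cups in positions
$(2,3),\dots,(2m,2m+1)$; these are cups because $\beta^2\neq\xi$. What remains is
$(\beta^{-1},\xi\beta,\dots,\xi^{k-1}\beta)$, which begins with a cup if $k\geq2$
and is $[\alpha_1^{-1}]_1$ if $k=1$. In each case Lemma~\ref{lem:slide} and
Proposition~\ref{prop:ideals} give the claim.

(b) The letters of $\bi_\la$ in positions $j,j+1,j+2$ are $(a,b,\xi a)$, read
from the state $\{a,b\}$. The ratio $b/a$ is $\xi/\beta^2$ or $\beta^2$, so
$b\neq a,\xi a$. The two products rearrange these letters into $(b,\xi a,a)$ and
$(\xi a,a,b)$. The first does not give a walk, as $\xi a\notin\{a,\xi b\}$. Nor
does the second: for $j>1$ because $\xi a\notin\{a,b\}$, and for $j=1$ by (W2).
So both elements are zero.

(c) The rearranged words begin with $(\xi/\beta,1/\beta)$ and $(\beta,\beta/\xi)$.
By (W2) and \eqref{eq:beta}, both elements are zero.

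(d) If $k=0$ then $y_1e_\la=0$ by \eqref{eq:R}, and otherwise
$y_1e_\la=\pm\psi_0^2e_\la\in R^{<k}$ by (a). By \eqref{eq:beta}, we have
$\psi_j^2e_\la=e_\la$ for odd $j<2m$. Also $\psi_0^2e(\bi)=e(\bi)$ if $i_1=\vt$,
or if $i_1=\xi/\beta$ with $\beta\in A$. Hence \eqref{eq:dot} and \eqref{eq:quad}
give
\begin{align*}
(y_2+y_1)e_\la&=\begin{cases}
\psi_0\psi_1^2\psi_0e_\la&\text{if }k=0,\\
\psi_1\psi_0\psi_1^2\psi_0\psi_1e_\la&\text{if }k>0,
\end{cases}&&\text{for }m>0;\\
(y_{j+2}-y_j)e_\la&=\begin{cases}
\psi_j\psi_{j+1}^2\psi_je_\la&\text{if $j$ is odd,}\\
\psi_{j+1}\psi_j^2\psi_{j+1}e_\la&\text{if $j$ is even,}
\end{cases}&&\text{for $j$ as in (b);}\\
(y_{j+1}-y_j)e_\la&=\psi_j^2e_\la&&\text{for }2m<j<n.
\end{align*}
The right-hand sides lie in $R^{<k}$ by (a)--(c), and the claim follows by
induction on $j$.
\end{proof}

For each $w\in W$ choose any reduced expression $s_{j_1}\cdots s_{j_\ell}$, and
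put $\psi_w=\psi_{j_1}\cdots\psi_{j_\ell}$. For $\sts=w\stt_\la\in\Std_n(\la)$,
put $\psi_\sts=\psi_w$.

\begin{prop}\label{prop:span}
Let $\la=(k,\beta)\in\Lambda_n$. Modulo $R^{<k}$, the left ideal $Re_\la$ is
spanned by the elements $\psi_\sts e_\la$ with $\sts\in\Std_n(\la)$.
\end{prop}

\begin{proof}
Work modulo $R^{<k}$, and let $M_\ell$ be the span of the products
$\psi_{j_1}\cdots\psi_{j_r}e_\la$ with $r\leq\ell$. This space is stable under
the $e(\bi)$, and $y_jM_\ell\subseteq M_{\ell-1}$ by \eqref{eq:dot} and
Proposition~\ref{prop:rels}(d). So the $M_\ell$ exhaust $Re_\la$. Modulo
$M_{\ell-1}$, a product of length $\ell$ is unchanged by braid moves, and
vanishes if two adjacent factors are equal. By the Matsumoto--Tits theorem
\cite[Theorem~3.3.1]{BB05}, the space $M_\ell/M_{\ell-1}$ is therefore spanned by
the classes of the $\psi_we_\la$ with $w$ of length $\ell$, and these classes do
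not depend on the reduced expressions.

So it suffices to show that, if $w\stt_\la$ is not standard, then some reduced
expression for $w$ ends in one of the words of
Proposition~\ref{prop:rels}(a)--(c). Recall that $ws_j$ is shorter than $w$ if
and only if $w(j)>w(j+1)$, where $w(0)=0$. Comparing neighbouring entries of
$w\stt_\la$, and looking at box $m+1$, we find that one of the following holds.
\begin{itemize}
\item We have $w(j)>w(j+1)$, where either $j>2m$, or $j=0$ and $k>0$. Then $w$
ends in $s_j$.
\item We have $w(j)>w(j+2)$, where $0<j<2m$. Then $w$ ends in $s_{j+1}s_j$ if
$w(j)>w(j+1)$, and in $s_js_{j+1}$ otherwise.
\item We have $m>0$ and $-w(2)>w(1)$. Then $w$ ends in $s_1s_0$ if $w(1)<0$, and
in $s_1s_0s_1$ otherwise.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $Re_\la R=(Re_\la)(Re_\la)^*$. So Proposition~\ref{prop:span} and
induction on $k$ show that $R^{\leq k}$ is spanned by the $\psi_{\sts\stt}$ whose
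shapes $(k',\beta')$ satisfy $k'\leq k$. Since $R=R^{\leq n}$,
Proposition~\ref{prop:common} gives
\[
D\leq\dim C\leq\dim R\leq D .
\]
Hence the $\psi_{\sts\stt}$ form a basis of $R$, and $R\cong C$. By
Theorem~\ref{thm:dim}, the surjection $B_n(\kappa)\to C$ is also an isomorphism.

We have $\psi_{\sts\stt}^*=\psi_{\stt\sts}$, and $\psi_{\sts\stt}$ is homogeneous
of degree $\deg(\psi_\sts e_\la)+\deg(\psi_\stt e_\la)$. For $a\in R$,
Proposition~\ref{prop:span} provides scalars $r_\stu$ with
$a\psi_\sts e_\la\equiv\sum_\stu r_\stu\psi_\stu e_\la$ modulo $R^{<k}$.
Multiplying by $\psi_\stt^*$ gives
\[
\textstyle a\psi_{\sts\stt}\equiv\sum_{\stu\in\Std_n(\la)}r_\stu\psi_{\stu\stt}\pmod{R^{<k}},
\]
where the $r_\stu$ do not depend on $\stt$, and $R^{<k}$ is spanned by the basis
elements of smaller shape. So the basis is graded cellular in the sense of
\cite{GL96,HM10}.

Finally, the cell of $\la$ contains the idempotent $\psi_{\stt_\la\stt_\la}=e_\la$,
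so its bilinear form is non-zero. By \cite[Remark~3.10]{GL96}, the cell chain
given by any total order refining that of $\Lambda_n$ is a heredity chain. Its
ideals are generated by idempotents of degree zero. So the graded module category
is graded highest weight, and its standard objects are the shifts of the graded
cell modules.
\end{proof}

\begin{rmk}\label{rmk:even}
The last of the standing assumptions cannot be dropped. Let $n$ be even and
$\vt=\xi/\alpha_1$, so that $\kappa=0$, and keep the other assumptions. Steps 1
and 2 of Proposition~\ref{prop:cal} produce one more absolutely simple
$H_n$-module over $K$, namely $N(2,\alpha_1^{-1})$. Its weights specialise to
residue sequences of standard tableaux of shape $(0,\vt)$ other than
$\stt_{(0,\vt)}$, and Lemma~\ref{lem:unique} still holds. If we add this module
to the product $E$, the proof of Proposition~\ref{prop:common} yields a quotient
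of $R$ of dimension greater than $D$. So the $\psi_{\sts\stt}$ do not span $R$,
and $R$ is larger than the diagram algebra of \cite{MGP07}.

For example, if $n=2$ then $\dim R\geq20$. On the other hand, $B_2(0)$ is spanned
by the twenty elements $a$ and $aU_1b$ with $a,b\in\{1,U_0,U_2,U_0U_2\}$, one of
which is $I_0I_1I_0=0$. So $R\not\cong B_2(0)$.
\end{rmk}

\end{document}
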